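\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hyp}{\mathbb{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ext}{Ext}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\let\Im\relax
\DeclareMathOperator{\Im}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defn}[equation]{Definition}

\begin{document}

\title{Spinors and domains of discontinuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly which relative $SL(2,\C)$ character varieties of oriented surfaces with boundary contain a simple-stable character. For each surface, all but an explicit finite set of boundary traces occur, and the mapping class group then has a nonempty domain of discontinuity. The construction attaches spinors to the cuffs of a pants decomposition and rests on the nonvanishing of finitely many complex lambda lengths. The obstruction comes from spin frames along a minimal surface.

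As an application, the Bowditch set and the Fatou set of the monodromy of the sixth Painlev\'e equation are nonempty for every parameter except Picard's. This answers a question of Rebelo and Roeder. We also show that the analogue for orbifolds of Bowditch's conjecture on quasi-Fuchsian groups is false.
\end{abstract}

\section{Introduction}

Let $S$ be a compact connected oriented surface of genus $g$ with boundary components $\delta_1,\ldots,\delta_n$, where $n\geq1$ and $3g-3+n\geq1$. For $t=(t_1,\ldots,t_n)\in\C^n$, the \emph{relative character variety} $\X_t(S)$ consists of the characters of representations $\rho\colon\pi_1(S)\to SL(2,\C)$ with $\tr\rho(\delta_i)=t_i$. The pure mapping class group $\Mod(S)$ of the interior of $S$ acts on it. A basic problem is whether this action has a \emph{domain of discontinuity}, i.e.\ a nonempty invariant open set on which it is properly discontinuous; see \cite{Goldman,CMS} for surveys. For special $t$, hyperbolic structures on $S$ provide one. For general complex $t$ there is no such structure to start from, and the problem was posed by Rebelo--Roeder \cite{RR2} already for the four-holed sphere.

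In a different direction, Mathews \cite{Mathews} identifies nonzero \emph{spinors} $\kappa\in\C^2$ with spin-decorated horospheres in $\hyp^3$. He shows that the determinant $\{\kappa,\kappa'\}$ is a complex version of Penner's lambda length \cite{Penner} between two horospheres. No discreteness is involved, and being complex, these lengths can absorb arbitrary boundary traces.

Here we use complex lambda lengths to construct domains of discontinuity. Following Minsky's notion of primitive stability \cite{Minsky}, a representation is \emph{simple-stable} if it carries the essential non-peripheral simple closed curves to uniform quasi-geodesics in $\hyp^3$ (Definition~\ref{Def:stable}). The simple-stable characters form an open set on which $\Mod(S)$ acts properly discontinuously, so the question is whether any exist.

Call $t$ \emph{exceptional} if either
\begin{enumerate}
\item[(a)] every $t_i$ is $\pm2$, and $t_1\cdots t_n=-(-2)^n$; or
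\item[(b)] $S$ is the four-holed sphere and $t=(0,0,0,0)$.
\end{enumerate}

\begin{theorem}\label{Thm:main}
The variety $\X_t(S)$ contains a simple-stable character if and only if $t$ is not exceptional. In particular, for every non-exceptional $t\in\C^n$, the action of $\Mod(S)$ on $\X_t(S)$ has a domain of discontinuity.
\end{theorem}

Thus, outside a finite set of boundary traces, the action has no dense orbit. For exceptional $t$ and $3g-3+n\geq2$ we rule out simple-stable characters only; we make no claim about domains of discontinuity of other kinds.

{\flushleft\textbf{Example.}}
Cut the one-holed torus along a curve $c$, and suppose that both new cuffs have parabolic holonomy of trace $2$. Each determines a spinor up to sign, and the lambda length $\lambda$ along the seam between them satisfies $\lambda^2=2-t$. Now open the two cusps, so that $c$ has trace $2\cosh\eps$, and glue them together. A curve which crosses $c$ once and twists $m$ times then has trace approximately
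\[
\pm\frac{\lambda\cosh(m\eps)}{\sinh\eps}.
\]
For small $\eps$ this is large for every $m$, whatever the argument of $\lambda$, provided $\lambda\neq0$. The excluded value $t=2$ is the exceptional one.

{\flushleft\textbf{Approach.}}
In general we pinch every curve of a pants decomposition to a parabolic of trace $\pm2$. A pair of pants contains only finitely many simple arcs. In Section~\ref{Sec:pants} we choose the signs so that their lambda lengths are nonzero, apart from one degenerate type of pants which is treated by hand. In Section~\ref{Sec:gluing} we open the cusps. Each spinor splits into two, and the holonomy across an arc becomes a large multiple of a matrix of four nearly equal lambda lengths. Such matrices multiply without cancellation, which gives simple-stability.

For $t$ of type (a) the signs cannot be chosen. In Section~\ref{Sec:obstruction} we show that this failure is a true obstruction. Simple-stability produces an equivariant surface of least area, this surface has no branch points, and the spin frames along it determine the sign of $t_1\cdots t_n$.

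{\flushleft\textbf{Painlev\'e VI applications.}}
For the four-holed sphere, the relative character varieties are the cubic surfaces
\[
S_{A,B,C,D}=\{(x,y,z)\in\C^3 \mid x^2+y^2+z^2+xyz=Ax+By+Cz+D\},
\]
and the action of $\Mod(S)$ is the monodromy of the sixth Painlev\'e equation \cite{CL}. The \emph{Bowditch set} \cite{MPT} consists of the characters such that no simple curve has trace in $[-2,2]$, and only finitely many have trace of modulus at most a certain constant $K(A,B,C,D)$. It lies in the \emph{Fatou set}, where the group acts as a normal family.

Both sets are empty at the \emph{Picard parameter} $(0,0,0,4)$. The Bowditch set was known to be nonempty for certain real and imaginary families of parameters \cite{TWZ,MPT,GMST}, and on a neighbourhood of $\{A=B=C=0,\ D\neq4\}$ \cite[Theorem E]{RR1}. Rebelo--Roeder \cite[Question 5]{RR2} ask whether it is nonempty for all non-Picard parameters. It is.

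\begin{theorem}\label{Thm:Painleve}
For $(A,B,C,D)\in\C^4$ the following are equivalent.
\begin{enumerate}
\item[(i)] $(A,B,C,D)\neq(0,0,0,4)$.
\item[(ii)] The Bowditch set of $S_{A,B,C,D}$ is nonempty.
\item[(iii)] The Fatou set of $S_{A,B,C,D}$ is nonempty.
\item[(iv)] No orbit is dense in $S_{A,B,C,D}$.
\end{enumerate}
\end{theorem}

{\flushleft\textbf{Hyperbolic geometry applications.}}
Bowditch \cite[Conjecture A]{Bowditch} conjectured that, for the torus with one cusp, his conditions on simple curves characterise quasi-Fuchsian groups. Our lambda lengths may be small, in which case the representation is far from discrete. This shows that the corresponding statement fails once cone points are allowed.

\begin{theorem}\label{Thm:orbifold}
Let $O$ be a closed oriented orbifold of genus $g\geq1$ with $n\geq2$ cone points, one of order at least $4$. Let $t$ be the boundary traces of a lift of a Fuchsian holonomy of $O$ to $\pi_1(S)\to SL(2,\C)$. Then $\X_t(S)$ contains a nonempty open set of simple-stable characters with indiscrete image.
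\end{theorem}

{\flushleft\textbf{Other related work.}}
Gluing cusped pairs of pants goes back to the plumbing construction of Kra \cite{Kra}, and Maloni--Series \cite{MS} computed the leading terms of traces of simple curves in that setting. There each piece is the Fuchsian thrice-punctured sphere. For the four-holed sphere, making one trace close to $\pm2$ so that its neighbours become large is close to the treatment of real characters in \cite{MPT}.

For closed surfaces and other target groups, simple-stable representations beyond the convex cocompact or Anosov ones are constructed by Tholozan--Wang \cite{TW}, Remfort-Aurat \cite{RA} and Minsky--Wang \cite{MinskyWang}.

Our minimal surfaces are obtained by the method of Schoen--Yau and Sacks--Uhlenbeck \cite{SY,SU}, in the equivariant form used by Goldman--Wentworth \cite{GW}. The exclusion of true branch points is due to Osserman, Alt and Gulliver \cite{Osserman,Alt,Gulliver}. Reading the sign of a peripheral trace from a surface is a known device for discrete groups; see Calegari \cite{Calegari}.

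\section{Simple-stable characters}\label{Sec:stable}

This section collects standard facts in the form we need. By a \emph{simple curve} we mean an essential non-peripheral simple closed curve in $S$, up to isotopy. Fix a free basis of $\pi=\pi_1(S)$, and write $|\gamma|$ for cyclically reduced word length. Write $\ell_\rho(\gamma)$ for the translation length of $\rho(\gamma)$ in $\hyp^3$. Let $o\in\hyp^3$ be the point fixed by $SU(2)$, so that $d(o,Mo)=2\log\|M\|$ in the operator norm.

\begin{defn}\label{Def:stable}
A representation $\rho$ is \emph{simple-stable} if there is $K>0$ such that
\[
d(\rho(u)o,\rho(v)o)\geq K^{-1}d(u,v)-K
\]
whenever $u,v$ are vertices of the Cayley tree of $\pi$ on the axis of an element representing a simple curve.
\end{defn}

By the Morse lemma this does not depend on the basis, so it is invariant under $\Mod(S)$. It implies $\ell_\rho(\gamma)\geq|\gamma|/K$ for simple $\gamma$. In particular,
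\begin{equation}\label{Eqn:finite}
\text{for each $L$, only finitely many simple curves have $\ell_\rho(\gamma)\leq L$.}
\end{equation}

\begin{lem}\label{Lem:standard}
Simple-stable representations are irreducible. They form an open set, on which $K$ can be chosen locally uniformly. The action of $\Mod(S)$ on their characters is properly discontinuous.
\end{lem}

\begin{proof}
If $\rho$ is reducible then $\ell_\rho=|h|$ for a homomorphism $h\colon H_1(S)\to\R$. On the one-holed torus, $h$ is bounded on infinitely many primitive vectors. On any other $S$, infinitely many separating simple curves lie in one homology class. Both contradict \eqref{Eqn:finite}.

The rest is Minsky's argument \cite{Minsky}. A path in $\hyp^3$ which is quasi-geodesic at a sufficiently large fixed scale is a global quasi-geodesic with controlled constants. At a fixed scale only finitely many words are involved, which gives openness and local uniformity.

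On a compact set $Q$ of simple-stable characters, $\ell_\rho(\gamma)/|\gamma|$ is therefore bounded above and away from zero for simple $\gamma$. If $\varphi Q$ meets $Q$, it follows that $|\varphi^{-1}\gamma|\leq C_Q|\gamma|$ for all simple $\gamma$. Applying this to a finite filling set of curves leaves finitely many $\varphi$.
\end{proof}

\section{From pairs of pants to spinors}\label{Sec:pants}

For column vectors $\kappa,\kappa'\in\C^2$ put
\[
\{\kappa,\kappa'\}=\det(\kappa,\kappa')=\kappa^TJ\kappa',\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
By \cite[Theorems 1 and 2]{Mathews}, nonzero spinors correspond $SL(2,\C)$-equivariantly to spin-decorated horospheres, and $\{\kappa,\kappa'\}$ is the \emph{complex lambda length} $\exp(d/2)$, where $d$ is the complex distance between the horospheres. It vanishes exactly when they have the same centre.

We first attach spinors to matrices which are parabolic or nearly so.

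\begin{lem}\label{Lem:split}
Let $M(\eps)\in SL(2,\C)$ depend continuously on small $\eps\geq0$, with $\tr M(\eps)=2\cosh\eps$ and $M(0)\neq I$. Then there are nonzero spinors $\kappa^\pm(\eps)$, continuous for small $\eps\geq0$, such that
\[
M\kappa^\pm=e^{\pm\eps}\kappa^\pm,\qquad\{\kappa^-,\kappa^+\}=2\sinh\eps,\qquad\kappa^+(0)=\kappa^-(0).
\]
\end{lem}

\begin{proof}
The matrix $M-e^{-\eps}I$ has rank one, so it is the map $v\mapsto\{\kappa^-,v\}\kappa^+$ for some continuously varying nonzero $\kappa^\pm$. Taking traces gives $\{\kappa^-,\kappa^+\}=2\sinh\eps$, and the eigenvalue equations follow. At $\eps=0$ the two spinors are proportional. Rescaling them by reciprocal constants makes them equal there.
\end{proof}

Now fix a pants decomposition of $S$, and thicken each of its curves $c$ to an annulus. A \emph{cuff} is a boundary component of a pair of pants which adjoins one of these annuli. Every pair of pants has at least one cuff.

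Given signs $s_c=\pm1$, label both cuffs adjoining $c$ by $2s_c$, and label $\delta_i$ by $t_i$. A representation of a pants group with boundary traces $x,y,z$ is irreducible exactly when
\[
\Delta=x^2+y^2+z^2-xyz-4
\]
is nonzero; here $\Delta+2$ is the trace of the commutator of two generators. If $z=2s$ with $s=\pm1$, then
\begin{equation}\label{Eqn:Delta}
\Delta=(x-sy)^2.
\end{equation}

\begin{defn}
A pair of pants is \emph{thick} if its labels satisfy $\Delta\neq0$. It is \emph{thin} if it has just one cuff, and its labels $t_i,t_j,2s$ satisfy $t_i=st_j\neq\pm2$. The signs $s_c$ are \emph{admissible} if every pair of pants is thick or thin, and no two thin ones are adjacent.
\end{defn}

\begin{lem}\label{Lem:signs}
If $t$ is not exceptional, then admissible signs exist.
\end{lem}

\begin{proof}
By \eqref{Eqn:Delta}, a pair of pants with a label other than $\pm2$ is thick or thin, whatever the signs. One whose labels are all $\pm2$ is thick exactly when their product is $-8$.

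Choose a spanning tree of the dual graph of the decomposition. If some $t_i\neq\pm2$, root the tree at the pants containing $\delta_i$; otherwise root it anywhere. Give arbitrary signs to the curves outside the tree. Working from the leaves inwards, use the sign of the curve leading towards the root to make each pair of pants other than the root thick or thin.

If some $t_i\neq\pm2$, the root is also thick or thin. Otherwise multiply the signs of all labels of all $2g-2+n$ pairs of pants. Each $s_c$ occurs twice, so the result is the sign of $t_1\cdots t_n$, which is $(-1)^n=(-1)^{2g-2+n}$. Each pair of pants other than the root contributes $-1$. Hence so does the root, and it is thick.

Two thin pants can be adjacent only in the four-holed sphere. As $t\neq0$, one of them has $t_i=st_j\neq0$. Reversing $s$ makes it thick, and leaves the other thick or thin.
\end{proof}

Fix admissible signs. On each cuff $b$ choose a point $x_b$. Let $\gamma_b$ be the loop around $b$ based at $x_b$, oriented as the boundary of its pants, and write $s_b$ for its sign. A pair of pants has finitely many isotopy classes of oriented essential simple arcs with both ends on cuffs. For each, choose a representative path $a$ between the points $x_b$; we call these the \emph{standard arcs}. In a thin pair of pants we take them to be a loop $a$ around $\delta_i$, such that $\gamma_ba$ goes around $\delta_j$, and its inverse.

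We assign matrices $R(\cdot)\in SL(2,\C)$ multiplicatively to homotopy classes of paths between the $x_b$, beginning within each pair of pants. Write
\[
H=\begin{pmatrix}e^{-\eps}&0\\0&e^{\eps}\end{pmatrix}.
\]

\begin{prop}\label{Prop:thick}
On a thick pair of pants $P$, for small $\eps>0$, there is an assignment $R$ with trace $t_i$ around each $\delta_i\subset P$ and with $R(\gamma_b)=s_bH$ for each cuff, such that for each standard arc $a$,
\[
JR(a)=\frac{\lambda_a}{2\sinh\eps}\,E_a .
\]
Here $\lambda_a\neq0$ is independent of $\eps$, and every entry of $E_a$ tends to $1$ as $\eps\to0$.
\end{prop}

\begin{proof}
The matrices $\left(\begin{smallmatrix}x&-1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&\zeta\\-\zeta^{-1}&y\end{smallmatrix}\right)$ have traces $x,y$, and their product has trace $\zeta+\zeta^{-1}$. Taking $\zeta=s_be^\eps$ for one cuff $b$, we obtain representations of $\pi_1(P)$, continuous in $\eps\geq0$, with trace $2s_b\cosh\eps$ on every cuff and $t_i$ on each $\delta_i\subset P$. Joining the $x_b$ to a basepoint gives an assignment $R_0$. At $\eps=0$ it is irreducible, so no cuff has holonomy $\pm I$.

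Apply Lemma~\ref{Lem:split} to $s_bR_0(\gamma_b)$ to get spinors $\kappa_b^\pm$, with common value $\kappa_b$ at $\eps=0$. For $a$ running from $x_b$ to $x_{b'}$, let
\[
\lambda_a=\{\kappa_b,R_0(a)\kappa_{b'}\}\big|_{\eps=0}.
\]
This is the complex lambda length along $a$ between the horospheres at its two ends.

Suppose $\lambda_a=0$. If $b\neq b'$, then $\kappa_b$ is an eigenvector for both $\gamma_b$ and $a\gamma_{b'}a^{-1}$. If $b=b'$, it is an eigenvector for both $\gamma_b$ and $a$. Since $a$ is an essential simple arc, in each case these two loops generate $\pi_1(P,x_b)$. This contradicts irreducibility, so $\lambda_a\neq0$.

For $\eps>0$ the matrix $F_b=(2\sinh\eps)^{-1/2}(\kappa_b^-,\kappa_b^+)$ has determinant $1$. For a path $p$ from $x_b$ to $x_{b'}$ put $R(p)=F_b^{-1}R_0(p)F_{b'}$. Then $R(\gamma_b)=s_bH$. Since $JF_b^{-1}=F_b^TJ$,
\[
JR(a)=\frac1{2\sinh\eps}
\begin{pmatrix}
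\{\kappa_b^-,R_0(a)\kappa_{b'}^-\}&\{\kappa_b^-,R_0(a)\kappa_{b'}^+\}\\
\{\kappa_b^+,R_0(a)\kappa_{b'}^-\}&\{\kappa_b^+,R_0(a)\kappa_{b'}^+\}
\end{pmatrix}.
\]
All four lambda lengths tend to $\lambda_a$.
\end{proof}

On a thin pair of pants we define $R$ directly, by $R(\gamma_b)=sH$ and
\[
R(a)=\begin{pmatrix}\alpha&-q\\q&\beta\end{pmatrix},\qquad
\alpha=\frac{t_ie^\eps}{1+e^\eps},\quad\beta=\frac{t_i}{1+e^\eps},\quad q^2=1-\alpha\beta .
\]
Then $\tr R(a)=t_i$ and $\tr R(\gamma_ba)=st_i=t_j$, as required. Moreover
\begin{equation}\label{Eqn:thin}
JR(a)=\begin{pmatrix}q&\beta\\-\alpha&q\end{pmatrix},\qquad
JR(a^{-1})=-\begin{pmatrix}q&-\alpha\\\beta&q\end{pmatrix}.
\end{equation}
As $\eps\to0$, both $\alpha$ and $\beta$ tend to $t_i/2$, while $q^2\to1-t_i^2/4\neq0$.

\section{From lambda lengths to quasi-geodesics}\label{Sec:gluing}

In each annulus choose an arc $e$ joining the points $x_b,x_{b'}$ on its two sides, and set $R(e)=J$. The only relation to check is $e\gamma_{b'}e^{-1}=\gamma_b^{-1}$, which holds since $JHJ^{-1}=H^{-1}$. By van Kampen's theorem we obtain a representation $\rho_\eps$ with character in $\X_t(S)$. We call both $e$ and $e^{-1}$ \emph{crossings}. Each has matrix $\pm J$.

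We use the Dehn--Thurston normal form for curves \cite{PH}. A simple curve which is not a pants curve is homotopic to a cyclic concatenation
\begin{equation}\label{Eqn:word}
e_1a_1\gamma_{b_1}^{m_1}\;e_2a_2\gamma_{b_2}^{m_2}\cdots e_ra_r\gamma_{b_r}^{m_r}
\end{equation}
of crossings, standard arcs and twists. The strands in a given annulus are disjoint, so they twist by nearly the same amount. The amount does not depend on the direction of travel, as $(\gamma_b^me)^{-1}=\gamma_{b'}^me^{-1}$. Thus exponents belonging to the same annulus differ by at most a constant $C_0$, which depends only on our choice of paths.

Call the paths $e_j$, $a_j$, $\gamma_b^{\pm1}$ \emph{letters}. Cut \eqref{Eqn:word} into \emph{blocks}, each beginning with a crossing into a thick pair of pants. By admissibility a block has the form
\[
e\,a\,\gamma_b^m\qquad\text{or}\qquad e\,a\,\gamma_b^m\,e'a'\,\gamma_{b'}^{m'},
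\]
with $a$ in a thick pair of pants and $a'$ in a thin one. In the second case $m,m'$ belong to the same annulus, so $|m-m'|\leq C_0$. The matrix of the block is
\begin{equation}\label{Eqn:block}
\pm\frac{\lambda_a}{2\sinh\eps}\,E_aN,\qquad N=H^m\quad\text{or}\quad N=H^mJR(a')H^{m'}.
\end{equation}
Put $w=|m|$ or $w=|m|+|m'|$ respectively. The block has at most $w+4$ letters.

For a matrix $N$, write $\Sigma(N)$ for the sum of its entries and $|N|_1$ for the sum of their moduli.

\begin{lem}\label{Lem:sum}
There is $c\in(0,1]$ such that, for all small $\eps$ and all blocks,
\[
|\Sigma(N)|\geq c\,|N|_1\qquad\text{and}\qquad|\Sigma(N)|\geq c\,e^{\eps w}.
\]
\end{lem}

\begin{proof}
If $N=H^m$ then $\Sigma(N)=|N|_1=2\cosh(m\eps)$. Otherwise, by \eqref{Eqn:thin}, the diagonal entries of $N$ are $qe^{\pm(m+m')\eps}$, up to a common sign. Since $|m-m'|\leq C_0$, the off-diagonal entries are bounded and their sum is $O(\eps)$, uniformly over all blocks. As $|q|$ has a nonzero limit, for small $\eps$ we get
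\[
|\Sigma(N)|\geq|q|\cosh((m+m')\eps),\qquad|N|_1\leq2|q|\cosh((m+m')\eps)+O(1).
\]
Finally, $w\leq|m+m'|+C_0$.
\end{proof}

Say that a vector has \emph{level} $\mu\in\C\setminus\{0\}$ if both its entries lie within $c|\mu|/4$ of $\mu$.

\begin{lem}\label{Lem:cone}
Suppose $|\Sigma(N)|\geq c|N|_1>0$, and all entries of $E$ lie within $c^2/8$ of $1$. If $v$ has level $\mu$, then $ENv$ has a level $\mu'$ with $|\mu'|\geq\frac34|\mu|\,|\Sigma(N)|$.
\end{lem}

\begin{proof}
Write $Nv=(u_1,u_2)$ and $\mu'=u_1+u_2$. Then
\[
|\mu'-\mu\Sigma(N)|\leq\tfrac c4|\mu|\,|N|_1\leq\tfrac14|\mu|\,|\Sigma(N)|,
\]
which gives the bound on $\mu'$. Also $|u_1|+|u_2|\leq\frac54|\mu|\,|N|_1\leq\frac5{3c}|\mu'|$. So each entry of $ENv$ differs from $\mu'$ by at most $\frac{c^2}8\cdot\frac5{3c}|\mu'|\leq\frac c4|\mu'|$.
\end{proof}

\begin{prop}\label{Prop:existence}
For admissible signs and all sufficiently small $\eps>0$, the representation $\rho_\eps$ is simple-stable.
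\end{prop}

\begin{proof}
Fix $\eps$ so small that Lemma~\ref{Lem:sum} holds, that all entries of all $E_a$ lie within $c^2/8$ of $1$, and that
\[
\frac{3c\,|\lambda_a|}{8\sinh\eps}\geq e^{4\eps}
\]
for every standard arc $a$ in a thick pair of pants. This is possible since there are finitely many $\lambda_a$, all nonzero.

Repeat \eqref{Eqn:word} periodically to form a bi-infinite word. Consider a subword $p$ made of whole blocks, with $L$ letters in all. Apply the block matrices \eqref{Eqn:block} in turn to the vector $(1,1)$, starting from the right. By Lemmas \ref{Lem:sum} and \ref{Lem:cone}, each multiplies the modulus of the level by at least $e^{\eps(w+4)}$. Hence $\|R(p)\|\geq\frac34e^{\eps L}$.

An arbitrary subword $p$, with $L$ letters, extends to a union of whole blocks $p'pp''$, where $p',p''$ are parts of single blocks. Since $\|H\|=e^\eps$, a part of a block with $L'$ letters has norm at most $C_1e^{\eps L'}$, where $C_1\geq1$ depends on $\eps$ but not on the block. Submultiplicativity of the norm now gives
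\begin{equation}\label{Eqn:growth}
\|R(p)\|\geq\tfrac34C_1^{-2}e^{\eps L}.
\end{equation}
The same bound holds for the word of a pants curve, since $\|H^L\|=e^{\eps L}$.

Join each $x_b$ to the basepoint of $S$ by a fixed path. The bi-infinite word of a simple curve $\gamma$ then becomes a $\gamma$-periodic sequence $(u_i)$ in $\pi$ with uniformly bounded steps. By \eqref{Eqn:growth},
\[
d(\rho_\eps(u_i)o,\rho_\eps(u_j)o)\geq2\eps|i-j|-C_2,
\]
with $C_2$ independent of $\gamma$. The orbit map is Lipschitz, so $(u_i)$ is also a uniform quasi-geodesic in the Cayley tree. It therefore lies at uniformly bounded Hausdorff distance from the axis of $\gamma$, and the inequality of Definition~\ref{Def:stable} follows.
\end{proof}

\section{Spin frames and minimal surfaces}\label{Sec:obstruction}

We now turn to the converse. The aim of this section is the following statement.

\begin{prop}\label{Prop:sign}
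If $\rho$ is simple-stable and all its boundary traces $t_i$ are $\pm2$, then $t_1\cdots t_n=(-2)^n$.
\end{prop}

For the one-holed torus this holds because $t_1=2$ forces $\rho$ to be reducible, so we exclude that surface. We begin by replacing the cusps with cone points.

\begin{lem}\label{Lem:approx}
Each $\rho(\delta_i)$ is parabolic. For large integers $N$ there are representations $\rho_N\to\rho$ with $\tr\rho_N(\delta_i)=t_i\cos(\pi/N)$, which are simple-stable with a common constant.
\end{lem}

\begin{proof}
Suppose $\rho(\delta_i)=\pm I$. Then pushing the $i$th puncture around the surface does not change $\ell_\rho$. The point-pushing subgroup is infinite by the Birman exact sequence, so some simple curve has an infinite orbit under it. This contradicts \eqref{Eqn:finite}.

Representations form the fibre over $I$ of the relator map $SL(2,\C)^{2g+n}\to SL(2,\C)$. Restrict the last $n$ factors to the conjugacy classes of the $\rho(\delta_i)$. The orthogonal complement of the image of the derivative at $\rho$ is then the centraliser of $\rho$ in $\mathfrak{sl}(2,\C)$, which is zero by irreducibility. So the restricted map is a submersion at $\rho$, and any small change of the boundary matrices can be corrected without altering their new traces. As the trace is a submersion away from $\pm I$, all boundary traces near $t$ occur near $\rho$. The last claim follows from Lemma~\ref{Lem:standard}.
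\end{proof}

Let $O_N$ be the closed orbifold of genus $g$ with $n$ cone points of order $N$. It is hyperbolic for large $N$. Each $\rho_N(\delta_i)$ is a rotation through $2\pi/N$, so $\rho_N$ defines an action of the orbifold group on $\hyp^3$. The Teichm\"uller space of $O_N$ is the Teichm\"uller space $\T$ of the $n$-punctured surface, independently of $N$.

We use three classical results. The first two pass to orbifolds by working equivariantly on a finite normal cover which is a surface.
\begin{enumerate}
\item[(H1)] For each $X\in\T$ there is a unique equivariant harmonic map $f_X\colon\widetilde O_N\to\hyp^3$. It minimises energy, and varies continuously with $X$ in the smooth topology \cite{Donaldson,Corlette,EL}. Here we use that $\rho_N$ is irreducible. Write $\mathcal E_N(X)=\frac12\int_{O_N}|df_X|^2$.
\item[(H2)] If $X$ minimises $\mathcal E_N$, then $f_X$ is a conformal branched minimal immersion. Its area is $\mathcal E_N(X)$, which is the least area of any equivariant map \cite{SY,SU,GW}.
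\item[(H3)] A branched minimal disc in a real-analytic Riemannian $3$-manifold which minimises area for its boundary values has no true interior branch points. That is, near any interior point it has the form $h(z^m)$ in a conformal coordinate $z$, where $h$ is a conformal minimal embedding and $m\geq1$ \cite{Osserman,Alt,Gulliver}; see also \cite{MicallefWhite}.
\end{enumerate}

\begin{lem}\label{Lem:compact}
For large $N$ the set $\mathcal M_N\subset\T$ of minimisers of $\mathcal E_N$ is nonempty and compact. The minimum is at most $2\pi(2g-2+n)$, and all the $\mathcal M_N$ lie in one compact subset of $\T$.
\end{lem}

\begin{proof}
Use $|df_X|$ as a test metric in the definition of extremal length on the punctured surface. This gives $\ell_{\rho_N}(\gamma)^2\leq2\mathcal E_N(X)\Ext_X(\gamma)$. Fix $X_0\in\T$. For simple $\gamma$, the quantity $\Ext_{X_0}(\gamma)$ is at most a constant times $|\gamma|^2$, while $\ell_{\rho_N}(\gamma)\geq|\gamma|/K$. By Kerckhoff's formula for the Teichm\"uller distance \cite{Kerckhoff},
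\[
e^{2d(X_0,X)}=\sup_{\gamma\text{ simple}}\frac{\Ext_{X_0}(\gamma)}{\Ext_X(\gamma)}\leq C\,\mathcal E_N(X),
\]
with $C$ independent of $N$. So $\mathcal E_N$ is proper, and $\mathcal M_N$ is nonempty and compact.

At a minimiser, the induced metric has curvature at most $-1$. Its cone angles are positive at the $n$ cone points and exceed $2\pi$ at any other branch points. By Gauss--Bonnet its area is at most $2\pi(2g-2+n)$. The displayed inequality then gives the last claim.
\end{proof}

\begin{lem}\label{Lem:conepoints}
For large $N$ and every $X\in\mathcal M_N$, the map $f_X$ is an immersion at the lifts of the cone points.
\end{lem}

\begin{proof}
Let $p$ be such a lift, and let $z$ be a conformal coordinate at $p$ in which the stabiliser is generated by $z\mapsto e^{2\pi i/N}z$. In normal coordinates at $f_X(p)$ we have
\[
f_X(z)=\Re(vz^k)+O(|z|^{k+1}),
\]
where $\Re v,\Im v$ are orthogonal and of the same nonzero length. By equivariance, a rotation of $\R^3$ through $2\pi/N$ preserves their span and turns it through $2\pi k/N$. For $N\geq3$ the only invariant plane is the one perpendicular to the axis. So $k\equiv\pm1\pmod N$, and either $k=1$ or $k\geq N-1$.

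Suppose $k\geq N-1$ for minimisers $X_N$, with $N\to\infty$ along a sequence, and write $f_N$ for the maps. We may assume that $p$ is the lift fixed by $\delta_1$. By Lemma~\ref{Lem:compact} we may also represent the $X_N$ by conformal structures converging smoothly on the closed surface. Fix small disjoint discs around the cone points, and identify their complement with $S$.

The energies are bounded. By the interior gradient estimate for harmonic maps into nonpositively curved targets, the $f_N$ are uniformly Lipschitz over $S$. So the generators of $\pi$, acting by $\rho_N$, move the image of the basepoint by a bounded amount. That image stays in a bounded subset of $\hyp^3$, since otherwise $\rho$ would fix a point at infinity. On the other hand $f_N(p)$ leaves every bounded set, because it is fixed by $\rho_N(\delta_1)$ and $\rho(\delta_1)$ is parabolic.

Let $U$ be the lifted disc around $p$, an $N$-fold branched cover of the disc in $O_N$. Then $f_N(\partial U)$ is the union of the images of a bounded arc under rotations fixing $f_N(p)$. Hence its distance $r_N$ from $f_N(p)$ tends to infinity. By the monotonicity formula for minimal surfaces, $f_N|_U$ has area at least $k\pi r_N^2$. Thus $\mathcal E_N(X_N)\geq(k/N)\pi r_N^2\to\infty$, contradicting Lemma~\ref{Lem:compact}.
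\end{proof}

\begin{lem}\label{Lem:immersion}
For large $N$ and every $X\in\mathcal M_N$, the map $f_X$ is an immersion.
\end{lem}

\begin{proof}
Let $\mathcal B\subset\mathcal M_N$ be the set where $f_X$ is not an immersion. It is compact by (H1). Suppose it is nonempty. Embed $\T$ holomorphically in $\C^{3g-3+n}$ by the Bers embedding, and take $X\in\mathcal B$ of largest Euclidean norm.

By Lemma~\ref{Lem:conepoints}, $f_X$ has a branch point away from the cone points. By (H2) and (H3), on a small disc about it $f_X=h(z^m)$, with $h$ an embedding and $m\geq2$. We move this branch point by a Schiffer variation. Let $\chi$ be a smooth function of $\zeta=z^m$, compactly supported in the disc and equal to $1$ near $0$. For small $\tau\in\C$, the map $\psi_\tau(\zeta)=\zeta+\tau\chi(\zeta)$ is a diffeomorphism of the disc. Define $f^\tau=h(\psi_\tau(z^m))$ there, extend equivariantly, and leave $f_X$ unchanged elsewhere.

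The Beltrami coefficient of $z\mapsto\psi_\tau(z^m)$ is holomorphic in $\tau$, so it defines a holomorphic disc $\tau\mapsto X^\tau$ in $\T$ with $X^0=X$. On $X^\tau$ the map $f^\tau$ is conformal and harmonic, and it has the same area as $f_X$. It is still branched, with branch value $h(\tau)$. Hence $X^\tau\in\mathcal B$.

By the maximum principle $X^\tau$ is constant. By the uniqueness in (H1), every $f^\tau$ is then a reparametrisation of $f_X$, so every $h(\tau)$ is a branch value of $f_X$. But $f_X$ has only countably many branch values.
\end{proof}

We can now read off the sign. As in \cite[Section 4]{Mathews}, identify right-handed orthonormal frames in $\hyp^3$ with $PSL(2,\C)$, and their double cover, the spin frames, with $SL(2,\C)$. Turning a spin frame through an angle $\theta$ about an axis is effected by a matrix of trace $2\cos(\theta/2)$.

\begin{proof}[Proof of Proposition~\ref{Prop:sign}]
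Take $N$ large and an immersion $f=f_X$ as in Lemma~\ref{Lem:immersion}. Choose a nowhere vanishing vector field on the punctured surface which, in the coordinate $\zeta=z^N$ at the $i$th puncture, is $\zeta^{j_i}\partial_\zeta$. By Poincar\'e--Hopf, $\sum j_i=2-2g$.

The image of this vector field and the oriented tangent plane of $f$ determine a frame at each point. We get an equivariant map from the universal cover of the punctured surface to $PSL(2,\C)$. Lift it to spin frames. The lift is equivariant for a representation $\rho'=\nu\rho_N$, where $\nu\colon\pi\to\{\pm1\}$ is a homomorphism.

In the coordinate $z$ the vector field is $N^{-1}z^{N(j_i-1)+1}\partial_z$. A small loop around the $i$th puncture lifts to an arc on which $\arg z$ increases by $2\pi/N$. As the loop shrinks, the path of frames along it converges to a rotation about the normal through $2\pi/N+2\pi(j_i-1)$. Therefore
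\[
\tr\rho'(\delta_i)=(-1)^{j_i-1}\,2\cos(\pi/N),\qquad\prod_i\tr\rho'(\delta_i)=(-2)^n\cos^n(\pi/N).
\]
The $\delta_i$ sum to zero in homology, so $\prod\nu(\delta_i)=1$. The product above is thus also $\prod\tr\rho_N(\delta_i)=t_1\cdots t_n\cos^n(\pi/N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
If $t$ is not exceptional, Lemma~\ref{Lem:signs} and Proposition~\ref{Prop:existence} give a simple-stable character in $\X_t(S)$. Lemma~\ref{Lem:standard} then gives a domain of discontinuity.

If $t$ is of type (a), there is no such character by Proposition~\ref{Prop:sign}. If $t$ is of type (b), the four boundary elements act as half-turns. So the action on $\hyp^3$ factors through the pillowcase group $\Z^2\rtimes\Z/2$, in which the simple curves represent the primitive vectors of $\Z^2$. If these are all loxodromic, they share an axis, and $\ell_\rho$ on $\Z^2$ is the modulus of a linear form. It is then bounded on infinitely many primitive vectors, so \eqref{Eqn:finite} fails.
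\end{proof}

\section{Painlev\'e VI applications}

Let $S$ be the four-holed sphere. The traces of three simple curves identify $\X_t(S)$ with $S_{A,B,C,D}$, where
\begin{gather*}
A=t_1t_2+t_3t_4,\qquad B=t_1t_4+t_2t_3,\qquad C=t_1t_3+t_2t_4,\\
D=4-t_1^2-t_2^2-t_3^2-t_4^2-t_1t_2t_3t_4 .
\end{gather*}
The map $t\mapsto(A,B,C,D)$ is onto $\C^4$; see \cite{CL}.

\begin{proof}[Proof of Theorem~\ref{Thm:Painleve}]
By substitution, every exceptional $t$ maps to $(0,0,0,4)$. So under (i) our surface is $\X_t(S)$ for a non-exceptional $t$, and by Theorem~\ref{Thm:main} it contains a simple-stable character. For this character every simple curve is loxodromic. By \eqref{Eqn:finite}, only finitely many simple curves have trace in any given bounded set. This proves (ii).

The Bowditch set is open and all simple traces omit $[-2,2]$ on it, so (iii) follows by Montel's theorem, as in \cite{RR2}. An orbit meets a domain of discontinuity in a discrete set, which proves (iv).

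At the Picard parameter the Fatou set, and hence the Bowditch set, is empty, and there is a dense orbit \cite[Theorems A and D]{RR1}. So each of (ii), (iii), (iv) implies (i).
\end{proof}

\section{Hyperbolic geometry applications}

In the proof of Lemma~\ref{Lem:signs} many signs were left free. Choosing them differently from the Fuchsian signs makes some lambda lengths small, but Proposition~\ref{Prop:existence} needs only that they are nonzero. We combine this with J{\o}rgensen's inequality \cite{Jorgensen}: if $M_1,M_2$ generate a non-elementary discrete group, then
\[
|\tr^2M_1-4|+|\tr[M_1,M_2]-2|\geq1 .
\]

\begin{proof}[Proof of Theorem~\ref{Thm:orbifold}]
We have $|t_i|=2\cos(\pi/p_i)<2$, where the $p_i$ are the orders of the cone points. We may assume $p_1\geq4$. Since $g\geq1$ and $n\geq2$, there is a pants decomposition in which $\delta_1$ lies in a pair of pants $P$ with two cuffs and connected complement. Choose the signs $s,s'$ on these cuffs so that $ss't_1>0$. By \eqref{Eqn:Delta}, $P$ has
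\[
\Delta=(2-|t_1|)^2\in(0,1),
\]
so it is thick. In the complement of $P$, run the spanning tree argument of Lemma~\ref{Lem:signs}, rooted at the pants containing $\delta_2$. The resulting signs are admissible, so $\rho_\eps$ is simple-stable for small $\eps$.

Let $M_1,M_2$ be the images of generators of $\pi_1(P)$ going around its two cuffs. They are loxodromic with no common fixed point, so they generate a non-elementary group. As $\eps\to0$, the left side of J{\o}rgensen's inequality tends to $\Delta<1$. Hence $\rho_\eps$ is indiscrete for small $\eps$. Simple-stability and these conditions on $M_1,M_2$ all persist on a neighbourhood of its character in $\X_t(S)$.
\end{proof}

\end{document}
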